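\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathbf B}
\newcommand{\W}{\mathbf W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Relations among Heegner cycles from the intersection of two theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sreekantan's rational equivalences among Heegner
cycles over Shimura and modular curves. They come from intersecting two odd
theta divisors, and no higher Chow groups are needed.
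\end{abstract}

\section{Introduction}

According to Beilinson and Bloch, the Chow groups of a smooth projective
variety over a number field should have finite rank. Any infinite supply of
cycles over one number field should therefore satisfy many rational
equivalences. In codimension greater than one these are hard to find.

A test case is the universal abelian surface over a modular or Shimura curve.
Each fibre with complex multiplication carries an extra divisor class, its CM
cycle. Schoen \cite{sc} and Besser \cite{be} showed that CM cycles are
homologous to zero on the total space. Heegner cycles are sums of CM cycles of
one discriminant, and Sreekantan \cite[Theorems 1.1 and 6.1]{sr} found
infinitely many relations among them. We reprove his theorem.

\begin{thm}\label{main}
Let $\W$ be a smooth projective compactification of the universal abelian
surface with level $2k$ structure, $k>1$, attached to an Eichler order of level
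$N$ in the indefinite quaternion algebra of discriminant $D_0\ge1$. Put
$D=D_0N$ and let $p,a,b$ be the invariants of Hashimoto's model. Let $P,Q$ be
two of the six $2$-torsion points on the generic theta curve, or equivalently
two odd theta characteristics. For every odd $n\geq 1$,
\begin{equation}\label{rel}
\sum_{[\LL]}\epsilon_{P,Q}([\LL])\sum_{r,s}\sum_{d^2\mid\Delta}
d\,\Z_{\Delta/d^2,[\LL],s_1/d,-s_1/d}=0
\qquad\text{in } CH^2(\W)\otimes\Q .
\end{equation}
Here $\LL$ ranges over the even theta characteristics, $r,s$ over the integers
for which $(n^2p-r^2)/4$ and $(4bDn^2-s^2)/4$ lie in $\ZZ_{\ge0}$,
\[
s_1=\frac{ps}2-aDr,\qquad \Delta=\frac{ps^2-4aDrs+4bDr^2-4Dn^2}{4},
\]
and $\Delta/d^2$ is a discriminant. The relation holds with the condition that
$r,s,n,d$ be coprime (Section \ref{heeg}), and also with no coprimality
condition.
\end{thm}

One point in the statement needs a correction. The argument of \cite{sr} sums
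over all elliptic curves of degree $n$ in the fibres, that is, over primitive
classes. This condition is printed there as the coprimality of $r,s,n$, without
$d$. For $n=1$ there is no difference. For $n>1$ the $d$ is needed: Section
\ref{ex} gives a case where the relation fails without it.

The proof rests on one formula. If $\Theta_P,\Theta_R$ are distinct odd theta
divisors on the family, and the generic theta curve is irreducible, then
\[
\Theta_P\cdot\Theta_R=(\text{zero section})+(\text{a $2$-torsion section})
+(\text{elliptic curves in fibres}).
\]
With rational coefficients the left side does not depend on $P$, and
multiplication by $2$ sends both sections to the zero section. Varying $P$ thus
gives a relation among elliptic curves. Averaging over four quaternions turns
each of these curves into a CM cycle.

The only earlier proof we know is that of \cite{sr}. It takes the boundary of
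Collino's element \cite{co} of $CH^2(\A_\eta,1)$ in Bloch's localization
sequence, corrects it by decomposable elements, follows the signs through the
action of $Sp_4(\ZZ/2)$, and finds the coefficients from Humbert's singular
relations. We need none of these steps, and we do not have to work modulo
divisors homologous to zero in the fibres. We do borrow from that proof. The
pair of theta curves meeting in two torsion points is the support of Collino's
element. The use of isogenies to reach $n>1$ is Sreekantan's, and the use of a
projector is suggested in his Remark 5.2. Our treatment of the cusps follows
Scholl \cite{sch}. Our coordinates for elliptic curves are given by the Klein
map, as used for Hamilton's quaternions by Aka, Einsiedler and Wieser
\cite{aew}. Guo and Yang \cite{gy} count the same CM points by means of singular
relations.

Relations of this kind are expected to reflect the modularity of a generating
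series, as they do for Heegner points \cite{gkz}. Zemel \cite{ze} proved
modularity modulo relations coming from a theta lift. Recently Du \cite{du}
obtained it in the Chow groups of the Kuga--Sato varieties over $X_0(N)$, using
isogeny graphs on a family of Kummer surfaces. That argument is much longer than
ours and concerns the split algebra.

Section 2 describes the families and the elliptic curves in their fibres.
Section 3 proves the formula above and the resulting relations among elliptic
curves. Section 4 passes to CM cycles, and Section 5 concludes the proof and
works out an example.

We work over $\CC$, and all Chow and Picard groups are tensored with $\Q$. Since
extension of the base field is injective on these groups, the relations hold
over any field of definition.

\section{Preliminaries}

\subsection{Eichler Orders}

In Hashimoto's model \cite{ha}, $p\equiv1 \bmod 4$ is a prime and $a^2D+1=bp$.
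The algebra $\B$ is generated by $i,j$ with $i^2=-D$, $j^2=p$, $ij=-ji$, and the
order $\OO$ has the basis
\[
e_1=1,\qquad e_2=\frac{1+j}2,\qquad e_3=\frac{aDj+ij}p,\qquad e_4=\frac{i+ij}2 .
\]
The alternating form $\langle x,y\rangle=\tr(i^{-1}y\bar x)$ is unimodular on
$\OO$.

The lattice $L=\{x-\bar x: x\in\OO\}$ has the basis $j,\,2e_3,\,i+ij$. So its
elements are
\[
\alpha(n,r,s)=ni+re_3-\frac s2\,j=ni+\frac{r\,ij-s_1j}{p},
\qquad r\equiv n,\quad s\equiv0\pmod 2 .
\]
Squaring gives $\alpha(n,r,s)^2=\Delta$, with $s_1$ and $\Delta$ as in the
theorem. Completing the square in two ways gives
\begin{equation}\label{sq}
p\Delta=s_1^2-D(n^2p-r^2),\qquad
4bD\Delta=(2bDr-aDs)^2-D(4bDn^2-s^2).
\end{equation}
Define the {\bf orientation} $\mu:L\to\ZZ/2D$ by $\mu(\alpha(n,r,s))=s_1$. It is
onto, because $\mu(j)=-p$, and $\mu(w)^2\equiv pw^2 \bmod 4D$ by \eqref{sq}.

Define $\kappa:\bigwedge^2\OO\to L\times L$ by
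\[
\kappa(x\wedge y)=(\alpha,w)=(y\bar x-x\bar y,\ \bar xy-\bar yx).
\]

\begin{lem}\label{klein}
$\kappa$ is an isomorphism onto $\{(\alpha,w):\mu(\alpha)=\mu(w)\}$. An element
is of the form $x\wedge y$ if and only if $\alpha^2=w^2$.
\end{lem}

\begin{proof}
The elements $1\wedge y$ map onto the diagonal of $L\times L$, and in general
$\alpha-w=2[x,y]$. To find the image we must therefore show that the elements
$2[x,y]$ span $\ker\mu$. In the coordinates $(n,r,s_1)$,
\[
2[e_3,e_2]=(2,0,0),\quad 2[e_4,e_2]=(p,p,0),\quad 2[e_4,e_3]=(2aD,2aD,2D).
\]
These lie in $\ker\mu$ and have determinant $4pD$, while the basis of $L$ has
determinant $\pm2p$. Their span has index $2D$, so it is $\ker\mu$. The image of
$\kappa$ has rank $6$, so $\kappa$ is injective.

For $x\wedge y$, both $\alpha^2$ and $w^2$ equal $\tr(\bar xy)^2-4\Nm(xy)$. The
nonzero quadratic form $w^2-\alpha^2$ thus vanishes on the Pl\"ucker quadric, and
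so is an equation for it.
\end{proof}

From now on we write elements of $\bigwedge^2\B$ as pairs $(\alpha,w)$. For
$\beta,\gamma\in\B$, the maps $x\mapsto\beta x$ and $x\mapsto x\bar\gamma$ induce
\begin{equation}\label{act}
(\alpha,w)\mapsto(\beta\alpha\bar\beta,\ \Nm(\beta)w),\qquad
(\alpha,w)\mapsto(\Nm(\gamma)\alpha,\ \gamma w\bar\gamma).
\end{equation}

\subsection{Shimura Curves}

Embed $\B$ in $M_2(\mathbb R)$ by
$i\mapsto\left(\begin{smallmatrix}0&-1\\D&0\end{smallmatrix}\right)$,
$j\mapsto\left(\begin{smallmatrix}\sqrt p&0\\0&-\sqrt p\end{smallmatrix}\right)$.
For $\tau$ in the upper half plane $\HH$ put $v_\tau=(\tau,1)^t$ and
$A_\tau=\CC^2/\OO v_\tau$. Then $H_2(A_\tau,\ZZ)=\bigwedge^2\OO$, and
$\langle\ ,\ \rangle$ is the class of a principal polarization $\Theta$.

Let $\Gamma(m)=\{\gamma\in1+m\OO:\Nm\gamma=1\}$ and $\Gamma=\Gamma(2k)$. This
group acts freely on $\HH$, and $\gamma\in\Gamma$ identifies $A_\tau$ with
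$A_{\gamma\tau}$ through $x\mapsto x\bar\gamma$. The quotient is the universal
abelian surface $\A\to Y=\Gamma\backslash\HH$, on which $\OO$ acts by left
multiplication. If $D_0>1$ then $Y$ is compact and $\W=\A$.

The {\bf degree} $\Theta\cdot\xi$ of $\xi=(\alpha(n,r,s),w)$ is
$\frac12\tr(i^{-1}\alpha)=n$. By Lemma \ref{klein} the intersection form is a
multiple of $w^2-\alpha^2$. Together with $\Theta^2=2$ this gives
\begin{equation}\label{int}
\Theta=(2i,0),\qquad \xi\cdot\xi=\frac{w^2-\alpha^2}{2D}.
\end{equation}

\subsection{CM points and CM cycles}

Since $\bar x$ is the adjugate matrix of $x$, for $x\wedge y=(\alpha,w)$ we have
\begin{equation}\label{det}
\det(xv_\tau,yv_\tau)=\det(v_\tau,\bar xyv_\tau)=\tfrac12\det(v_\tau,wv_\tau).
\end{equation}
The left side vanishes exactly when the real plane spanned by $xv_\tau,yv_\tau$
is a complex line. The right side is a real polynomial in $\tau$ of degree at
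most $2$ and discriminant $w^2$. If $w=0$ it vanishes identically. If $w\ne0$ it
has a zero in $\HH$ exactly when $w^2<0$, and this zero $\tau_w$ is unique and
{\em simple}. The points $\tau_w$ are the {\bf CM points}.

By an elliptic curve in $A_\tau$ we mean a one-dimensional abelian subvariety.
Call it {\bf special} if its class has $w\ne0$. The others exist in every
$A_\tau$, and occur only when $D_0=1$.

\begin{lem}\label{ell}
Pairs $(\tau,E)$, with $E\subset A_\tau$ a special elliptic curve of degree
$n\ge1$, correspond bijectively to primitive elements $(\alpha(n,r,s),w)$ of
$\bigwedge^2\OO$ with $w^2=\Delta<0$.
\end{lem}

\begin{proof}
Primitive elements of the form $x\wedge y$ correspond to oriented rational
planes in $\B$. By Lemma \ref{klein} and \eqref{det}, the elements in the
statement are those of degree $n$ whose plane is a complex line for exactly one
$\tau$. The orientation is then the complex one, since the degree is positive.
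\end{proof}

Let $w\in L$ with $w^2<0$, and let $\tau=\tau_w$. Right multiplication by $w$ is
a complex multiplication of $A_\tau$. If $w$ is primitive in $L$, then $w^2$ is
the discriminant of the order $\OO\cap\Q(w)$. As in \cite{sr}, the {\bf CM cycle}
$\Z_w$ is the divisor class of the endomorphism $x\mapsto ixw$. Its degree on
$x\wedge y=(\alpha',w')$ is $\langle x,iyw\rangle=\frac12\tr(ww')$. So by
\eqref{int} its homology class is $(0,2Dw)$.

Since $[-1]$ acts by $-1$ on $\mathrm{Pic}^0$, every rational N\'eron--Severi
class has a unique symmetric lift to $\mathrm{Pic}(A_\tau)$. We take this lift
for $\Z_w$, and use the same symbol for its image in $CH^2(\A)$ or $CH^2(\W)$.
It depends only on the $\Gamma$-conjugacy class of $w$, and $\Z_{dw}=d\Z_w$ for
nonzero integers $d$.

There are finitely many CM points of each discriminant on $Y$. For fixed $n$,
\eqref{sq} allows only finitely many $(r,s)$ with $\Delta<0$. Hence all the sums
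below are finite.

\section{Intersections of theta divisors}

\subsection{Characteristics and Signs}

A {\bf theta characteristic} is a function $q:\OO/2\OO\to\ZZ/2$ with
$q(x+y)=q(x)+q(y)+\langle x,y\rangle$. Its parity is its Arf invariant, which is
additive over orthogonal sums. There are ten even characteristics and six odd
ones. The odd ones correspond to the six Weierstrass points of a smooth theta
curve, and this is how we regard $P$ and $Q$. We assume $P\ne Q$, as otherwise
all signs are zero.

A class $\xi=x\wedge y$ of odd degree spans a nondegenerate plane $U$ modulo $2$,
so $\OO/2\OO=U\oplus U^\perp$. A plane carries three even forms and one odd form.
Thus the odd characteristics fall into two triples: the triple $T(\xi)$ of those
which are even on $U$, and the triple of those which are even on $U^\perp$. Put
\[
\epsilon(\xi)=\mathbf 1_{Q\in T(\xi)}-\mathbf 1_{P\in T(\xi)} .
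\]

Let $\LL$ be the even characteristic which is odd on both $U$ and $U^\perp$. It
takes the value $1$ exactly on the nonzero vectors of these two planes, so it
determines the unordered pair of triples. For each $\LL$ name the two triples I
and II, in any way. We say that $\xi$ has {\bf type} $(\LL,\mathrm I)$ or
$(\LL,\mathrm{II})$ according to which of them is $T(\xi)$. Let
$\epsilon_{P,Q}([\LL])$ be the value of $\epsilon$ on type $(\LL,\mathrm I)$. This
is the sign of \cite[\S4.3]{sr}, where I is the triple of Weierstrass points on
the first component of a reducible theta curve.

\subsection{Computation of the Intersection}

Fix an odd $n$. Let $M\subset\OO$ be a lattice of rank $4$ on which
$\frac1n\langle\ ,\ \rangle$ is integral and unimodular. The basic case is $n=1$,
$M=\OO$. By duality $n\OO\subset M$. Hence $M/2M=\OO/2\OO$, with the same pairing,
and $\Gamma(2kn)$ preserves $M$ and acts trivially on $M/2M$. The tori
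$\CC^2/Mv_\tau$ form a principally polarized family $\A_M$ over
$Y'=\Gamma(2kn)\backslash\HH$.

We use two classical facts \cite{bl,we}.
\begin{itemize}
\item[(a)] The theta function with characteristic $q$ cuts out a divisor
$\Theta_q\subset\A_M$, which represents the polarization on each fibre. Any two
of these divisors differ by translation by a nonzero $2$-torsion section. If $q$
is odd, $\Theta_q$ contains the zero section $o$.
\item[(b)] The theta divisor of a principally polarized abelian surface is an
irreducible curve, unless the surface is a product $E'\times E$ with the product
polarization.
\end{itemize}
An elliptic curve $E$ of degree $1$ splits the lattice orthogonally, so it is a
factor of such a product. The only elliptic curves of degree $1$ in the product
are $E$ and $E'$, since any other meets both.

\begin{prop}\label{one}
In $CH^2(\A_M)$ we have $\sum_E\epsilon(E)[E]=0$, where $E$ ranges over the
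special elliptic curves of degree $1$ in the fibres.
\end{prop}

\begin{proof}
If some curve of degree $1$ is not special, then the corresponding splitting
holds for every $\tau$, and the sum is empty. So assume that all of them are
special. Then only countably many fibres are products.

\smallskip\noindent{\em Step 1: $\Theta_P=\Theta_Q$ in $CH^1(\A_M)$.}
Write $\Theta_Q=\Theta_P+t$ with $2t=0$. The theorem of the square on the generic
fibre gives a rational function $f$ with divisor $2\Theta_P-2\Theta_Q$ plus a
combination of fibres. The function $f(z)/f(z+t)$ has divisor
$4\Theta_P-4\Theta_Q$.

\smallskip\noindent{\em Step 2: for any distinct odd $P,R$, with
$\Theta_R=\Theta_P+t$,}
\begin{equation}\label{key}
\Theta_P\cdot\Theta_R=[o]+[t]+\sum_{E:\ P,R\in T(E)}[E].
\end{equation}
Both divisors contain $o$, hence both contain $t$. On a fibre which is not a
product they are distinct irreducible curves with intersection number $2$. So
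the intersection is proper and its horizontal part is $[o]+[t]$.

A vertical component is a common component of the two curves in a fibre
$E'\times E$. Take coordinates $z_1$ on $E'$ and $z_2$ on $E$. For $P\in T(E)$ the
theta function on this fibre is $\vartheta(z_1)\phi_P(z_2)$, where $\vartheta$ is
the odd elliptic theta function and $\phi_P$ is one of the three even ones. The
three functions $\phi_P$ have different zeros. The same holds with $E$ and $E'$
exchanged. Hence the common component is $E$ if $P,R\in T(E)$, it is $E'$ if
$P,R\in T(E')$, and otherwise there is none.

It remains to show that $E$ has multiplicity one when $P,R\in T(E)$. Take
symplectic bases $x',y'$ and $x,y$ of the lattices of $E'$ and $E$. By Cramer's
rule the off-diagonal entry of the period matrix is
\[
u(\tau)=\det(x'v_\tau,y'v_\tau)\big/\det(x'v_\tau,xv_\tau).
\]
By \eqref{det} it has a simple zero at our fibre. So $u,z_1,z_2$ are local
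coordinates on $\A_M$, and $E$ is given by $u=z_1=0$. The heat equation
$\partial\theta/\partial u=c\,\partial^2\theta/\partial z_1\partial z_2$, where
$c=1/(2\pi\sqrt{-1})$, gives
\[
\theta_P\equiv\vartheta'(0)\bigl(\phi_P(z_2)\,z_1+c\,\phi_P'(z_2)\,u\bigr)
\mod (u,z_1)^2 .
\]
The variation of the diagonal periods does not contribute, because
$\vartheta(0)=0$ for every period. The same formula holds for $R$. Now
$\vartheta'(0)\neq0$, and the Wronskian of $\phi_P$ and $\phi_R$ is not
identically zero, as they are not proportional. So the two divisors are
transversal at a general point of $E$. This proves \eqref{key}.

\smallskip\noindent{\em Step 3.}
Push forward by multiplication by $2$. This sends $[o]$ and $[t]$ to $[o]$, and
$[E]$ to $4[E]$. For each odd $R\ne P,Q$, Steps 1 and 2 give
\[
0=[2]_*\bigl((\Theta_Q-\Theta_P)\cdot\Theta_R\bigr)
=4\sum_{E:\ R\in T(E)}\epsilon(E)[E].
\]
Add these four relations. If $\epsilon(E)\ne0$, then $T(E)$ contains exactly two
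of the four $R$. The total is therefore $8\sum_E\epsilon(E)[E]$.
\end{proof}

\subsection{Isogenies}

For odd $n$ let $S_n=\sum_E\epsilon(E)[E]\in CH^2(\A)$, where $E$ ranges over the
special elliptic curves of degree $n$ in the fibres of $\A$.

\begin{prop}\label{all}
$S_n=0$ for every odd $n$.
\end{prop}

\begin{proof}
Push the relation of Proposition \ref{one} forward along the finite map
$\A_M\to\A$, and sum over the finitely many $M$.

Fix $\tau$ and a special curve $E\subset A_\tau$ of degree $m$, with lattice
$\Lambda\subset\OO$. As $\OO$ is unimodular, the form has Pfaffian $m$ on both
$\Lambda$ and $\Lambda^\perp$. A lattice $M$, together with a curve of degree $1$
in $\CC^2/Mv_\tau$ mapping onto $E$, is the same as a sum $M_1\oplus M_2$ with
$M_1\subset\Lambda$ and $M_2\subset\Lambda^\perp$ both of index $n/m$. There are
none unless $m\mid n$, and then there are $\sigma(n/m)^2$, where $\sigma$ is the
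sum of divisors. Each of these curves maps to $E$ with degree $n/m$. It has the
same sign as $E$, since $n/m$ is odd. After dividing by the degree of $Y'\to Y$
we get
\[
\sum_{m\mid n}\frac nm\,\sigma\Bigl(\frac nm\Bigr)^2S_m=0,
\]
and the result follows by induction on $n$.
\end{proof}

\section{Relations between CM cycles}

\subsection{Averaging the relation}

\begin{prop}\label{cm}
Let $n$ be odd. Let $\xi=(\alpha(n,r,s),w)$ range over the $\Gamma$-orbits of
primitive elements of $\bigwedge^2\OO$ with $w^2=\Delta<0$. Then
\begin{equation}\label{cmrel}
\sum_\xi\epsilon(\xi)\,\Z_w=0
\end{equation}
in $CH^2(\A)$. The same holds without the word ``primitive''.
\end{prop}

\begin{proof}
The elements $1,i,j,ij$ of $\OO$ are isogenies of $\A$ over $Y$. Consider the
operator
\[
\Pi=\frac14\sum_{\beta\in\{1,i,j,ij\}}\frac{\beta_*}{\Nm\beta}
\]
on $CH^2(\A)$. For $\alpha$ of trace zero, $\sum_\beta\beta\alpha\beta^{-1}=0$. So
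by \eqref{act}, $\Pi$ acts on the homology of a fibre by
$(\alpha,w)\mapsto(0,w)$. If $E$ is a special elliptic curve of class
$(\alpha,w)$, then $\Pi[E]$ is a symmetric divisor class on its fibre with
homology class $(0,w)$. Hence $\Pi[E]=\Z_w/2D$. By Lemma \ref{ell}, the left side
of \eqref{cmrel} is $2D\,\Pi S_n=0$.

The sum over all $\xi$, primitive or not, is
$2D\sum_{m\mid n}\frac nm\,\Pi S_m=0$.
\end{proof}

\subsection{The cusps}

This subsection is needed only when $D_0=1$.

\begin{lem}\label{cusp}
A combination $Z$ of CM cycles which vanishes in $CH^2(\A)$ vanishes in
$CH^2(\W)$.
\end{lem}

\begin{proof}
Identify $\B$ with $M_2(\Q)$ so that $NM_2(\ZZ)\subset\OO\subset M_2(\ZZ)$. Let
$\E$ be the universal elliptic curve with full level $m=2kN$, and $\E^2$ its
fibre square. There is a finite \'etale map $g:\E^2\to\A$ which on fibres is an
isogeny compatible with $\B$. The minimal smooth compactification of $\E$ has an
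$m$-gon over each cusp. Blowing up the nodes of its fibre square gives a smooth
compactification $W_0$ of $\E^2$.

The translations by $m$-torsion sections, the inversions of the two factors and
the exchange of the factors generate a finite group $G$ acting on $W_0$. Let
$\chi(h)$ be the determinant of the linear part of $h\in G$, and put
$e=|G|^{-1}\sum_h\chi(h)h_*$. Torsion translations act trivially on the rational
Picard group of a smooth fibre. With \eqref{act} this shows that $e$ fixes
$g^*Z$.

By hypothesis $g^*Z$ is equivalent on $W_0$ to a cycle in the cuspidal fibres.
The components of these fibres are the exceptional quadrics and the products of
two sides of the $m$-gon, blown up at their four corners. So $CH_1$ of a cuspidal
fibre is generated by
\begin{itemize}
\item[(i)] the strict transforms of the products of a vertex and a side, in
either order;
\item[(ii)] the exceptional curves at the corners, which include lines of both
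rulings on each quadric.
\end{itemize}
Translations and inversion act on the $m$-gon through its full dihedral group. A
curve of kind (i) is therefore preserved by a reflection in one factor. The
dihedral group is transitive on pairs consisting of a side and one of its ends,
so a curve of kind (ii) is preserved by a conjugate of the exchange. In both
cases the stabilizer contains an element with $\chi=-1$, so $e$ kills the curve.
Hence $g^*Z=e\,g^*Z=0$ in $CH^2(W_0)$.

Choose a smooth projective modification $W_1\to W_0$, an isomorphism over $\E^2$,
such that $g$ extends to $W_1\to\W$. Pulling back to $W_1$ and pushing forward to
$\W$ gives $(\deg g)Z=0$.
\end{proof}

\subsection{Heegner cycles}\label{heeg}

We now write the Heegner cycles of \cite[\S5.2]{sr} in our coordinates. At a CM
point $\tau$ there are two primitive vectors $\pm w\in L$ with $\tau_w=\tau$. Call
{\em positive} the one whose eigenvalue on $v_\tau$ lies in $\HH$. CM points on
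$Y$ are thus $\Gamma$-orbits of positive primitive vectors $w$. Such a point has
discriminant $w^2$ and orientation $\mu(w)$.

Fix $\alpha=\alpha(n,r,s)\in L$ with $n$ odd, and put $\alpha'=\alpha(n,-r,-s)$.
Let $w$ be a point of discriminant $\Delta/d^2$ and orientation $s_1/d$, by which
we mean $d\mu(w)\equiv s_1 \bmod 2D$. By Lemma \ref{klein} these conditions say
exactly that $(\alpha,dw)$ is an element of $\bigwedge^2\OO$ of the form
$x\wedge y$. So it has a type. In the same way a point of orientation $-s_1/d$
gives the element $(\alpha',dw)$. The {\bf Heegner cycle} is
\begin{equation}\label{heegdef}
\Z_{\Delta/d^2,[\LL],s_1/d,-s_1/d}
=\sum_{(\alpha,dw)\text{ of type }(\LL,\mathrm I)}\Z_w
\;-\sum_{(\alpha',dw)\text{ of type }(\LL,\mathrm{II})}\Z_w ,
\end{equation}
the two sums being over these two sets of points. As in \cite{sr}, the type is
read off from the elliptic curve with invariants $n,r,s$, which the notation
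suppresses. The sums are empty unless $\Delta/d^2$ is a negative discriminant.

The condition that $r,s,n,d$ be {\bf coprime} means that we keep only the terms
for which $(\alpha,dw)$, or $(\alpha',dw)$, is primitive in $\bigwedge^2\OO$. It is
vacuous for $n=1$. If $n$ is prime to $D$, Lemma \ref{klein} shows that it is the
ordinary condition $\gcd(r,s,n,d)=1$.

\section{Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cm} and Lemma \ref{cusp}, both versions of \eqref{cmrel} hold
in $CH^2(\W)$. It remains to collect terms.

By \eqref{int}, the involution $\xi\mapsto n\Theta-\xi$ sends $(\alpha,w)$ to
$(\alpha',-w)$. It preserves primitivity, since an integer dividing $\xi$ divides
its degree $n$. Modulo $2$, $\Theta$ is the sum of the classes of $U$ and
$U^\perp$, so the involution exchanges the types $(\LL,\mathrm I)$ and
$(\LL,\mathrm{II})$. This has two consequences.

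First, the involution changes the signs of both $\epsilon(\xi)$ and $\Z_w$. So the
terms of type I in \eqref{cmrel} make up half of the total, and their sum is
zero.

Second, on replacing $w$ by $-w$ in its second sum, \eqref{heegdef} becomes
$\sum\Z_w$ over the orbits of primitive $w$ {\em of either sign} for which
$(\alpha,dw)$ has type $(\LL,\mathrm I)$.

Now write each $\xi$ of type I uniquely as $(\alpha(n,r,s),dw)$, with $d\ge1$ and
$w$ primitive in $L$. Its term in \eqref{cmrel} is
$\epsilon_{P,Q}([\LL])\,d\,\Z_w$. Grouping the terms by $\LL,r,s,d$ gives
\eqref{rel}, summed over the $r,s$ with $r\equiv n$, $s\equiv 0 \bmod 2$ and
$\Delta<0$. The two congruences say that $(n^2p-r^2)/4$ and $(4bDn^2-s^2)/4$ are
integers. By \eqref{sq} these integers are positive when $\Delta<0$, and the pairs
with $\Delta\ge0$ contribute nothing. So the sum is the one in the theorem.
\end{proof}

Since CM cycles are homologous to zero \cite{sc,be}, this is a relation in the
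subgroup $CH^2_{hom}(\W)$.

\subsection{An example}\label{ex}

This example shows why $d$ belongs in the coprimality condition. Its last step
uses Zhang's height formula and a numerically computed $L$-derivative. Nothing
above depends on it.

Take $D_0=1$, $N=13$, $(p,a,b)=(17,8,49)$ and $k=5$. Let $F(\alpha)$ be the sum of
the terms of \eqref{cmrel}, primitive or not, with first coordinate $\alpha$. For
$n=1$ the pairs that occur are $(r,s)=\pm(3,36)$, with $\Delta=-4$, and
$\pm(1,12)$, with $\Delta=-12$.

Let $y_{-4},y_{-12},y_{-3}$ be the sums of $\Z_w$ over the $\Gamma$-orbits of
primitive $w$ with $(w^2,\mu(w))=(-4,-6)$, $(-12,-2)$, $(-3,-1)$. They are pulled
back from the usual Heegner cycles over $X_0(13)$. The class numbers are $1$, so
each of these three sets of vectors is one orbit under conjugation by
$\OO^\times$. By Lemma \ref{klein}, the classes $(\alpha(1,1,12),2w)$ with $w$ in
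the third set are all congruent modulo $2$. Their triple $T_0$ is therefore stable
under $\OO^\times$. Summing $\epsilon(\xi)$ over $P\in T_0$ and $Q\notin T_0$ gives
$3(3-2|T(\xi)\cap T_0|)$, which is constant on each set. The theorem thus gives
\[
c_1\,y_{-4}+\bigl(c_2\,y_{-12}+2c_3\,y_{-3}\bigr)=0
\qquad\text{with $c_1,c_2,c_3$ odd.}
\]

Now let $\ell=41$, so that $\ell\equiv1\bmod 2k$. The Hecke correspondence
$\mathbb T_\ell$ is given by the maps $x\mapsto x\bar\gamma$ with $\Nm\gamma=\ell$
and $\gamma\equiv1 \bmod 2k$, and these preserve types. For $\alpha$ of degree
$1$,
\[
\mathbb T_\ell F(\alpha)=F(\ell\alpha)+\ell\Bigl(\frac\Delta\ell\Bigr)F(\alpha).
\]
Indeed, by \eqref{act} a class $(\ell\alpha,w')$ occurs once for each sublattice
of index $\ell$ in $\ZZ_\ell^2$ preserved by $w'/\ell$. There are
$1+(\frac\Delta\ell)$ of these if $w'\in\ell L$, and one otherwise.

Suppose that \eqref{rel} held for $n=\ell$, and all $P,Q$, under the condition
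$\gcd(r,s,n)=1$. Subtracting it from the unrestricted relation would give
$\sum F(\ell\alpha)=0$, summed over $\alpha$ of degree $1$. Since
$\sum F(\alpha)=0$, it would follow that $\sum(\frac\Delta\ell)F(\alpha)=0$. But
$(\frac{-4}{41})=1$ and $(\frac{-12}{41})=-1$. So the two discriminants would
contribute zero separately, and $c_2y_{-12}+2c_3y_{-3}=0$.

Over $X_0(13)$ the same count gives $y_{-12}=\mathbb T_2\,y_{-3}$. Let
$f=q-5q^2-7q^3+\cdots$ be the newform of weight $4$ and level $13$ with root
number $-1$. Since $-5c_2+2c_3$ is odd, the $f$-component of $y_{-3}$ would have
height zero. By Zhang's formula \cite{zh} this height is a nonzero multiple of
$L'(f,2)\,L(f\otimes\chi_{-3},2)$. Both factors are nonzero; see
\cite[\S4 and Example 5.3]{ho}. For the first this is a numerical fact. For the
second it follows from \cite[p.~527]{gkz}, because the Jacobi form attached to $f$
has a nonzero coefficient of discriminant $-3$. So the relation fails under the
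condition $\gcd(r,s,n)=1$.

\end{document}
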